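\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\degen}{\mathrm{degen}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

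\title{Instance Optimal Linear Estimation and Nearly Optimal Approximation by Linear Families from Matrix-Vector Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many tasks in matrix-free linear algebra ask for a linear function of a matrix $A\in\R^{m\times n}$ that can only be accessed through products $x\to Ax$ and $x\to A^\top x$ (matvecs). Examples are the trace, the diagonal, a partial trace, and the best approximation to $A$ from a linearly parameterized family. Sharp query bounds are known for a few such tasks. Musco and Ramesh recently showed that the degeneracy of a sparsity pattern nearly determines the cost of approximation with that pattern, and asked whether some parameter does the same for every linear family.

We answer this question. We define a degeneracy for an arbitrary linear map $T$ and accuracy $\theta$. We prove that it determines, \emph{up to a constant factor}, the number of matvecs needed to estimate $T(A)$ with squared error $\theta\|A\|_F^2$, allowing only an arbitrarily small constant relative change in $\theta$. The algorithm is non-adaptive and runs in polynomial time. The lower bound holds for all adaptive algorithms.

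It follows that, in the same sense, degeneracy determines the complexity of $(1+\epsilon)$-approximation from \emph{every} $q$-dimensional linear family, for \emph{every} $\epsilon>0$, up to a factor $O(\log q)$. This factor is needed for some families. We also prove that the worst case over $q$-dimensional families is $\Theta(\sqrt{q/\epsilon})$ for $\epsilon\le1$, with no logarithmic factors and no additive error.
\end{abstract}

\section{Introduction}
Hessians, matrix functions, and solution operators of differential equations are often cheap to apply to a vector and expensive to write down. Algorithms for such matrices are therefore judged by the number of matrix-vector products (``matvecs'') they use. An algorithm picks a vector $x$, receives $Ax$ or $A^\top x$, and may use the answer to pick its next vector.

A central task in this model is structured approximation. Given a family $\cL\subset\R^{m\times n}$, we want $\tilde B\in\cL$ with
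\begin{equation}\label{eq:goal}
\|A-\tilde B\|_F\le(1+\epsilon)\min_{B\in\cL}\|A-B\|_F .
\end{equation}
A second task is linear estimation. Given matrices $T_1,\dots,T_q$, let $T(A)\in\R^q$ be the vector with entries $\tr(T_i^\top A)$. We want $\hat y\in\R^q$ with
\begin{equation}\label{eq:est}
\|\hat y-T(A)\|_2^2\le\theta\,\|A\|_F^2 .
\end{equation}
This covers the estimation of traces, diagonals, partial traces, and coefficients in any basis. For both tasks, one would like to read the query complexity off the description of $\cL$ or $T$, and to have a single efficient algorithm that always attains it.

\subsection{Linear Families and Linear Estimation}
A \emph{linear family} is a subspace $\cL\subset\R^{m\times n}$, whose dimension we denote by $q\ge1$. Toeplitz, Hankel, and circulant matrices form linear families. So do Kronecker products with one known factor, and matrices with a fixed sparsity pattern.

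Sparsity patterns are the best understood case. If each row has at most $s$ nonzeros, then $O(s/\epsilon)$ matvecs achieve \eqref{eq:goal}, and this is tight in the worst case \cite{fixed}. The upper bound extends to rows that lie in prescribed $s$-dimensional subspaces \cite{GO}. The work closest to ours is that of Musco and Ramesh \cite{MR}. The degeneracy of a pattern is the least $d$ for which repeatedly deleting rows and columns with at most $d$ nonzeros removes everything. They prove that $d$ matvecs are necessary and $O(d\log(m+n)/\epsilon)$ are sufficient, for each pattern. They ask for a parameter that plays this role for general linear families.

Much less is known in that generality. For exact recovery of $A\in\cL\subset\R^{n\times n}$, counting equations gives a lower bound of $q/n$ \cite{HT}, and generic query vectors work whenever some fixed vectors do \cite{Otto}. Matrix probing gives error bounds when the basis matrices are well conditioned \cite{CD}. For arbitrary $\cL$ and $A$, Amsel et al.\ \cite{general} obtain approximation factor $3+\epsilon$, plus an additive error $\alpha\|A\|_F$, from $\tilde O(\sqrt{q\log(1/\alpha)}/\epsilon^2)$ adaptive matvecs. They apply an algorithm for finite families to a net of $\cL$, and they ask whether the additive error can be avoided. (A 2026 update to \cite{general} reports that the factor $3+\epsilon$ for finite families can be improved to $1+\epsilon$.) A bound in terms of $q$ alone can be far from the complexity of a particular family.

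The situation for \eqref{eq:est} is similar. The Girard--Hutchinson estimator \cite{Girard,Hutch} applies to any linear map \cite{EKN}, but it need not be optimal. The lower bounds we know of were proved for particular maps, such as the trace \cite{Hutchpp,WZZ}.

\subsection{Our Contributions}
We give one parameter that applies to all of these problems. For a tuple $T=(T_1,\dots,T_q)$ of $m\times n$ matrices, let
\[
\|T\|_\row^2=\Big\|\sum_iT_iT_i^\top\Big\|_2,\qquad
\|T\|_\col^2=\Big\|\sum_iT_i^\top T_i\Big\|_2,\qquad
\|T\|_\op=\max_{\|A\|_F=1}\|T(A)\|_2 .
\]
If $T$ lists the matrices $e_ae_b^\top$ for the positions $(a,b)$ of a sparsity pattern, the first two quantities are the largest numbers of nonzeros in a row and in a column. Call a tuple $L$ \emph{$k$-covered} if there are subspaces $U\subset\R^m$ and $V\subset\R^n$, with $\dim U+\dim V\le k$, such that $u^\top L_iv=0$ for all $i$, $u\perp U$, and $v\perp V$. That is, in suitable bases all the $L_i$ are supported on the same $k$ rows and columns.

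\begin{definition}[Degeneracy of a Linear Map]\label{def:degen}
A \emph{$(k,\theta)$-decomposition} of $T$ is an expression $T=L+R+C+E$ in which
\[
L\text{ is $k$-covered},\qquad \|R\|_\row^2\le\theta k,\qquad \|C\|_\col^2\le\theta k,\qquad\|E\|_\op^2\le\theta .
\]
We let $\degen_\theta(T)$ be the least positive integer $k$ for which one exists. For a linear family, $\degen_\theta(\cL)$ is $\degen_\theta(T)$ for an orthonormal basis $T$ of $\cL$. The choice of basis does not matter.
\end{definition}

Each part has an algorithmic meaning. We can read $L(A)$ exactly, estimate $R(A)$ from random products with $A$, estimate $C(A)$ from random products with $A^\top$, and ignore $E(A)$. Our main result is that a nearly best combination of these four steps can be found efficiently, and that no algorithm of any kind does substantially better.

Throughout, $\gamma,\delta\in(0,1)$ are arbitrary constants. Hidden constants depend only on them, and do so polynomially in $1/\gamma$ and $1/\delta$. We have not tried to optimize this dependence. We write
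\[
\theta(\epsilon)=1-(1+\epsilon)^{-2},
\]
which lies between $3\epsilon/4$ and $2\epsilon$ when $\epsilon\le1$.

\begin{theorem}[Upper Bound]\label{thm:upper}
There are polynomial time, non-adaptive algorithms that succeed with probability at least $1-\delta$ on every $A$ and have the following complexities.
\begin{enumerate}
\item[(a)] For any $T$ and $\theta>0$, guarantee \eqref{eq:est} is achieved with $O(\degen_{(1-\gamma)\theta}(T))$ matvecs.
\item[(b)] For any $q$-dimensional linear family $\cL$ and $\epsilon>0$, guarantee \eqref{eq:goal} is achieved with $O\big(d+(1+\theta d)\log(2q)\big)$ matvecs, where $\theta=\theta(\epsilon)$ and $d=\degen_{(1-\gamma)\theta}(\cL)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Consider a randomized, adaptive algorithm with a budget of $k\ge1$ matvecs.
\begin{enumerate}
\item[(a)] For any $T$ and $\theta>0$, if it achieves \eqref{eq:est} with probability at least $\delta$ on every $A$, then $k=\Omega(\degen_{(1+\gamma)\theta}(T))$.
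\item[(b)] For any linear family $\cL$ and $\epsilon>0$, if it achieves \eqref{eq:goal} with probability at least $\delta$ on every $A$, then $k=\Omega(\degen_{(1+\gamma)\theta(\epsilon)}(\cL))$.
\end{enumerate}
\end{theorem}

Thus, if some algorithm tailored to $T$ reaches accuracy $\theta$ with $k$ matvecs, ours reaches accuracy $1.01\,\theta$ with $O(k)$. In this sense adaptivity saves at most a constant factor for every linear estimation problem. Likewise, for $\epsilon\le1$, if some algorithm tailored to $\cL$ reaches factor $1+\epsilon$ with $k$ matvecs, ours reaches $1+1.01\,\epsilon$ with $O(k\log(2q))$. When $\epsilon\le1/\log(2q)$, it needs only $O(k+\log q)$.

The main difficulty is to produce a hard input distribution from the mere fact that $T$ has no good decomposition. Convex duality does not apply directly, because $k$-covered tuples do not form a convex set. We replace the deletion of rows and columns by a continuous rescaling $T_i\mapsto XT_iY$, in which shrinking a direction is charged a log-determinant penalty. At a stationary point, one of two things happens. Either few directions have been shrunk, and deleting them gives a decomposition, or the optimality conditions supply the covariance of a Gaussian matrix on which every algorithm fails.

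This rescaling is inspired by operator scaling \cite{Gurvits,GGOW}. Sums of row and column norms are familiar from the noncommutative Khintchine inequality \cite{LPP}. Treating a few directions exactly and sampling the rest is the idea behind Hutch++ \cite{Hutchpp}, although our directions depend on $T$ and not on $A$.

We also settle the worst case, which answers the question of \cite{general} about additive error.

\begin{theorem}[Worst Case]\label{thm:worst}
For every $q$-dimensional linear family and $\epsilon\in(0,1]$, a polynomial time, non-adaptive algorithm achieves \eqref{eq:goal} with probability $1-\delta$ using $O(\sqrt{q/\epsilon})$ matvecs. For every $q$ and $\epsilon\in(0,1]$, some family of dimension at most $q$ requires $\Omega(\sqrt{q/\epsilon})$ matvecs.
\end{theorem}

Table~\ref{tab:compare} compares these results with earlier ones.

\begin{remark}[Examples]
Take a sparsity pattern of degeneracy $d$. Put each position in $R$ or $C$ according to whether it is deleted with its row or its column. This shows $\degen_\theta\le\lceil d/\theta\rceil$, so for $\epsilon\le1$ Theorem~\ref{thm:upper} uses $O(d/\epsilon+d\log(m+n))$ matvecs. For $\theta\le1/2$, Lemma~\ref{lem:regular} gives degeneracy $\Theta(\min\{n,1/\theta\})$ for $n\times n$ circulant matrices. It gives $\Theta(\lceil\min\{bs,s/(b\theta)\}\rceil)$ for the family $\{I_b\otimes X:X\in\R^{s\times s}\}$, projection onto which is a normalized partial trace.
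\end{remark}

\begin{remark}[The logarithm and the accuracy]
The logarithm in Theorem~\ref{thm:upper}(b) cannot be removed. Some families with $\degen_\theta=O(1/\theta)$ need $\Omega(\log q)$ matvecs even for exact recovery (Lemma~\ref{lem:log}). Our algorithm spends the logarithm only on reaching a constant factor approximation, and goes from there to $1+\epsilon$ with $O(d)$ matvecs. Also, any parameter that characterizes linear families must depend on the accuracy. For one family, every fixed factor above $\sqrt2$ costs $O(\log q)$ matvecs and every fixed factor below $\sqrt2$ costs $\Omega(\sqrt q)$ (Remark~\ref{rem:threshold}). Since $\gamma$ is arbitrary, our theorems locate such thresholds exactly.
\end{remark}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
\textbf{Source}&\textbf{Families}&\textbf{Matvecs}&\textbf{Optimality}\\\hline
\cite{fixed,GO}&$s$ parameters per row&$O(s/\epsilon)$&worst case\\
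\cite{MR}&patterns of degeneracy $d$&$O(d\log(m+n)/\epsilon)$&each pattern, within $\log(m+n)/\epsilon$\\
\cite{general}&all linear&$\tilde O(\sqrt{q\log(1/\alpha)}/\epsilon^2)$&worst case in $q$, up to logarithms\\\hline
Thm.~\ref{thm:worst}&all linear&$O(\sqrt{q/\epsilon})$&worst case in $q$ and $\epsilon$\\
Thms.~\ref{thm:upper}, \ref{thm:lower}&all linear&$O(d+(1+\epsilon d)\log(2q))$&each family and $\epsilon$, within $\log(2q)$
\end{tabular}
\caption{Bounds for \eqref{eq:goal} with $\epsilon\le1$. The bound from \cite{general} is for factor $3+\epsilon$ with additive error $\alpha\|A\|_F$. In the last row $d=\degen_{(1-\gamma)\theta(\epsilon)}(\cL)$, and optimality is up to the slack $\gamma$.}
\label{tab:compare}
\end{table}

\subsection{Paper Structure}
Section~\ref{sec:prelim} fixes notation and the query model. Section~\ref{sec:recovery} treats exact recovery and shows that a logarithm is needed. Section~\ref{sec:est} contains the main argument and proves part (a) of Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec:approx} deduces part (b) of both and proves Theorem~\ref{thm:worst}.

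\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\noindent\textbf{Matrices.} We write $\|\cdot\|_2$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the spectral, Frobenius, and nuclear norms, and $\ip AB=\tr(A^\top B)$. The pseudoinverse of $M$ is $M^+$. Positive semidefinite (PSD) matrices are symmetric, and $\preceq$ is the PSD order. The orthogonal projection onto a subspace $U$ is $\Pi_U$.

\medskip\noindent\textbf{Tuples.} We identify a tuple $T$ with the $q\times mn$ matrix of the map $A\mapsto T(A)$. This defines $\ip ST=\sum_i\ip{S_i}{T_i}$, $\|T\|_F$, and $\|T\|_*$, and $\|T\|_\op$ is the spectral norm of this matrix. The norm $\|T\|_\row$ is the spectral norm of the block row $[T_1\cdots T_q]$, and $\|T\|_\col$ is that of the block column. For $X$ acting on $\R^m$ and $Y$ acting on $\R^n$, we write $XTY$ for the tuple $(XT_iY)_i$. Each of the norms $\row$, $\col$, and $\op$ satisfies
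\begin{equation}\label{eq:ideal}
\|XTY\|\le\|X\|_2\,\|T\|\,\|Y\|_2 .
\end{equation}
Degeneracy is non-increasing in $\theta$, is at most $\min\{m,n\}$, and satisfies $\degen_{c^2\theta}(cT)=\degen_\theta(T)$ for $c>0$.

\medskip\noindent\textbf{Covered tuples.} A tuple $L$ is $k$-covered exactly when $L_i=WM_i+M_i'Z^\top$ for all $i$, where $W$ and $Z$ are fixed matrices with at most $k$ columns in total. Equivalently, $L(A)$ is a linear function of the $k$ matvecs $(A^\top W,AZ)$. If $L$ is $k$-covered, then so is $XLY$.

\subsection{Problem Formulation}
A $k$-query algorithm makes at most $k$ queries, each of which returns $Ax$ or $A^\top x$. The queries and the output are measurable functions of a random seed and the earlier answers. The algorithm is \emph{non-adaptive} if its queries depend only on the seed. We study three problems.

\begin{problem}[Recovery]\label{prob:rec}
Given a linear family $\cL$ and query access to $A\in\cL$, return $A$.
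\end{problem}
\begin{problem}[Linear Estimation]
Given $T$, $\theta$, and query access to an arbitrary $A$, return $\hat y$ satisfying \eqref{eq:est}.
\end{problem}
\begin{problem}[Approximation]\label{prob:approx}
Given a linear family $\cL$, $\epsilon$, and query access to an arbitrary $A$, return $\tilde B\in\cL$ satisfying \eqref{eq:goal}.
\end{problem}

An algorithm for Problem~\ref{prob:approx}, with any $\epsilon$, also solves Problem~\ref{prob:rec}. We measure running time in real arithmetic, with Gaussian sampling and the singular value decomposition as primitives. ``Polynomial'' means polynomial in $m$, $n$, $q$, and $\log(2+\|T\|_F^2/\theta)$.

Our lower bounds use a standard fact from information-based complexity \cite{TWW}.

\begin{fact}\label{fact:gauss}
Let $G$ be a centered Gaussian matrix with covariance $\Sigma\in\R^{mn\times mn}$, and run a deterministic $k$-query algorithm on $G$. Given the transcript, $G$ has the Gaussian conditional law it would have if the same queries had been fixed in advance. In particular, for any tuple $S$, the vector $S(G)$ is conditionally Gaussian with covariance $\Delta\Sigma\Delta^\top$, for a tuple $\Delta$ such that $S-\Delta$ is $k$-covered.
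\end{fact}

The first claim follows by induction, since each query is fixed once we condition on the earlier answers. For the second, note that with fixed queries the conditional mean of $S(G)$ is a linear function $L(G)$ of the answers, and $(S-L)(G)$ is independent of them. Take $\Delta=S-L$.

\section{Lower and Upper Bound for Exact Recovery}\label{sec:recovery}
Recovery does not involve a norm, and it is governed by a dimension count. For a linear family $\cN$, let $\col(\cN)$ and $\row(\cN)$ be the spans of all columns and of all rows of its members. Define
\[
\rho(\cL)=\max_{\{0\}\ne\cN\subset\cL}\ \frac{\dim\cN}{\dim\col(\cN)+\dim\row(\cN)},
\]
where $\cN$ ranges over subspaces. The lower bound below is the counting argument of \cite{HT,MR}. The upper bound uses an argument of Flanders \cite{Flanders}, which also underlies the comparison of commutative and noncommutative rank \cite{FR}.

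\begin{lemma}\label{lem:recovery}
No algorithm with fewer than $\rho=\rho(\cL)$ queries solves Problem~\ref{prob:rec} with positive probability on every input. The problem can be solved with probability $1$ from at most $2\lceil\rho\rceil\log_2(2q)$ Gaussian queries.
\end{lemma}
\begin{proof}
Let $\cN$ attain the maximum and let $A$ be a standard Gaussian element of $\cN$. Each query, as a linear map on $\cN$, has rank at most $\dim\col(\cN)+\dim\row(\cN)$. So fewer than $\rho$ queries have a nonzero common kernel in $\cN$. By Fact~\ref{fact:gauss}, the conditional law of $A$ has no atoms, and the output is correct with probability $0$.

For the upper bound, let $k=\lceil\rho\rceil$. For $Z$ and $W$ with $k$ columns each, let $\Phi_{Z,W}$ be the map $B\mapsto(BZ,B^\top W)$ on $\cL$. It depends linearly on $(Z,W)$, so for Gaussian $(Z,W)$ it almost surely has the largest possible rank. Fix such a map $\Phi$, with kernel $\cN$, and choose $B_1,\dots,B_r$ whose images form a basis of its range.

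Let $B\in\cN$ and let $\Phi'=\Phi_{Z',W'}$ be arbitrary. We claim that $\Phi'B$ is in the range of $\Phi$. Otherwise, for small $t\neq0$, the vectors $(\Phi+t\Phi')B_j$ and $\Phi'B=(\Phi+t\Phi')B/t$ would be independent, contradicting the maximality of the rank. Now let $(Z',W')$ run over pairs with a single nonzero column. We find that the range of $\Phi$ contains $\col(\cN)^k\oplus\row(\cN)^k$. Hence
\[
q-\dim\cN\ \ge\ k\big(\dim\col(\cN)+\dim\row(\cN)\big)\ \ge\ \dim\cN .
\]
So $2k$ queries halve the dimension. The same argument applies to $\cN$ with fresh queries. After $\lfloor\log_2q\rfloor+1$ rounds the common kernel is zero, and a linear system determines $A$.
\end{proof}

Sparsity patterns can be recovered without a logarithmic loss \cite{MR}. This is false for general families, as a weighted multilevel Hankel family shows.

\begin{lemma}\label{lem:log}
For all integers $d\ge1$ and $p\ge14$, there is a linear family of dimension $q\le(e(d+1))^p$, with $\rho\le d+1$ and $\degen_\theta\le\lceil(d+1)/\theta\rceil$ for all $\theta$, whose recovery requires more than $dp/2=\Omega(d\log q/\log(2d))$ matvecs.
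\end{lemma}
\begin{proof}
Let $n=dp$. Index the rows by multi-indices $\alpha\in\mathbb Z_{\ge0}^n$ with $|\alpha|=p-1$. For each multi-index $\omega$ with $|\omega|=p$, let $T_\omega$ have entry $\sqrt{\omega_j/p}$ at position $(\omega-e_j,j)$ whenever $\omega_j>0$, and zeros elsewhere. These $q=\binom{n+p-1}{p}$ matrices are orthonormal. The matrix $\sum_\omega T_\omega T_\omega^\top$ is diagonal, with entries $\sum_j(\alpha_j+1)/p\le d+1$. Taking $R=T$ bounds the degeneracy. An orthonormal basis $T'$ of a subfamily $\cN$ also has $\sum_iT_i'T_i'^\top\preceq(d+1)I$. This sum has trace $\dim\cN$ and rank $\dim\col(\cN)$, so $\rho\le d+1$.

Identify $A=\sum_\omega c_\omega T_\omega$ with the polynomial $f(x)=\sum_\omega c_\omega x^\omega/\sqrt{\omega!}$. Then $\sqrt p\,Az$ lists the coefficients of the directional derivative $\partial_zf$ in the basis $x^\alpha/\sqrt{\alpha!}$. Consider at most $n/2$ queries. There are $h\ge n/2\ge7$ independent linear forms that vanish on all right query vectors. The right queries annihilate every homogeneous polynomial of degree $p$ in these forms. Such polynomials form a space of dimension
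\[
\binom{h+p-1}{p}\ge\binom{h+3}{4}>\frac{h^4}{24}>2h^2\ge\frac{n^2}{2}.
\]
The left queries impose at most $n^2/2$ linear conditions. So the queries have a nonzero common kernel, and we conclude as in Lemma~\ref{lem:recovery}.
\end{proof}

\section{Instance Optimal Linear Estimation}\label{sec:est}
We first show how a decomposition gives an estimator. We then develop the rescaling argument, which yields both an algorithm for finding decompositions and the lower bound.

\begin{algorithm}[ht]
\caption{$\textsc{Estimate}(A,s)$}\label{alg:est}
\begin{algorithmic}[1]
\Require A $(k,\theta)$-decomposition $T=L+R+C+E$, query access to $A$, an integer $s\ge1$.
\Ensure An estimate $\hat y$ of $T(A)$.
\State Compute $L(A)$ exactly. \Comment{$k$ fixed matvecs.}
\State Draw $Z\in\R^{n\times s}$ and $W\in\R^{m\times s}$ with i.i.d.\ standard Gaussian entries.
\State Compute $AZ$ and $A^\top W$. \Comment{$2s$ matvecs.}
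\State \Return $\hat y$, where $\hat y_i=\ip{L_i}{A}+\frac1s\ip{R_iZ}{AZ}+\frac1s\ip{C_i^\top W}{A^\top W}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:estimator}
The output of Algorithm~\ref{alg:est} is linear in $A$. It satisfies $\hat y-T(A)=-E(A)+\nu$, where $\E\nu=0$ and $\E\|\nu\|_2^2\le(4\theta k/s)\|A\|_F^2$.
\end{lemma}
\begin{proof}
For a standard Gaussian vector $z$, the variable $z^\top Mz$ has mean $\tr M$ and variance at most $2\|M\|_F^2$. So the second term of $\hat y_i$ has mean $\ip{R_i}{A}$, and the variances of these terms sum to at most
\[
\frac2s\sum_i\|R_i^\top A\|_F^2=\frac2s\tr\Big(A^\top\sum_iR_iR_i^\top A\Big)\le\frac{2\theta k}{s}\|A\|_F^2 .
\]
The third term is independent of the second and is handled in the same way.
\end{proof}

\subsection{Balancing a Linear Map}
Fix an integer $K\ge1$ and consider the compact convex set of tuples
\[
\cK=\big\{R+C+E:\ \|R\|_\row^2\le K,\ \|C\|_\col^2\le K,\ \|E\|_\op\le1\big\}.
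\]
For a tuple $S$, let $R+C+E$ be its nearest point in $\cK$ in the Frobenius norm, and define
\begin{equation}\label{eq:FPQ}
F=S-(R+C+E),\qquad P=\sum_iF_iS_i^\top,\qquad Q=\sum_iS_i^\top F_i,\qquad\mu=\ip FS .
\end{equation}
Note that $\mu=\tr P=\tr Q$. The residual $F$ will serve as a witness of hardness. The key property is part (iii) below, which says that $F$ correlates weakly with every covered tuple.

\begin{lemma}\label{lem:witness}
The following hold for every tuple $S$.
\begin{enumerate}
\item[(i)] $\ip FD\le\mu$ for all $D\in\cK$. Also $\|F\|_F^2\le\mu$ and $\|F\|_*\le\mu$.
\item[(ii)] $P$ and $Q$ are PSD, and $\sum_iF_iF_i^\top\preceq P$.
\item[(iii)] Every $k$-covered tuple $L$ satisfies $\ip FL\le\sqrt{k/K}\,\|P^{1/2}LQ^{1/2}\|_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nearest point maximizes $\ip F\cdot$ over $\cK$, and the maximum is $\mu-\|F\|_F^2$. Since $\cK$ contains the unit ball of $\|\cdot\|_\op$, part (i) follows.

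As $\cK$ is a sum of three balls, each $D\in\{R,C,E\}$ maximizes $\ip F\cdot$ over its own ball. That ball is invariant under $D_i\mapsto OD_i$ for orthogonal $O$. So $M=\sum_iF_iD_i^\top$ satisfies $\ip OM\le\tr M$ for all orthogonal $O$. Thus $\|M\|_*=\tr M$, which forces $M$ to be PSD. Multiplying on the right instead shows that $\sum_iD_i^\top F_i$ is PSD. Substituting $S=F+R+C+E$ now writes each of $P$ and $Q$ as a sum of four PSD matrices. This proves (ii), and also shows that
\[
0\preceq P_R:=\sum_iF_iR_i^\top\preceq P,\qquad \sum_iR_i^\top F_i\preceq Q .
\]

For (iii), let $[F_1\cdots F_q]=\sum_j\sigma_ju_jv_j^\top$ be a singular value decomposition with all $\sigma_j>0$, and let $\bar R=[R_1\cdots R_q]$. We have $\|\bar R\|_2\le\sqrt K$, and optimality gives $\sum_j\sigma_ju_j^\top\bar Rv_j=\sqrt K\sum_j\sigma_j$. Hence $\bar Rv_j=\sqrt Ku_j$ and $\bar R^\top u_j=\sqrt Kv_j$ for all $j$. It follows that $P_R=\sqrt K\sum_j\sigma_ju_ju_j^\top$ and $F_i=P_RR_i/K$. In particular, the columns of $F_i$ lie in the range of $P$. Since $0\preceq P_R\preceq P$ implies $P_RP^+P_R\preceq P_R$, we get
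\[
\sum_iF_i^\top P^+F_i\preceq\frac1{K^2}\sum_iR_i^\top P_RR_i=\frac1K\sum_iR_i^\top F_i\preceq\frac QK .
\]
The transposed argument, with $C$ in place of $R$, shows that the rows of $F_i$ lie in the range of $Q$ and that $\sum_iF_iQ^+F_i^\top\preceq P/K$. So the tuple $H=(P^+)^{1/2}F(Q^+)^{1/2}$ satisfies
\[
F=P^{1/2}HQ^{1/2},\qquad\|H\|_\row^2\le1/K,\qquad\|H\|_\col^2\le1/K .
\]
The tuple $L'=P^{1/2}LQ^{1/2}$ is $k$-covered, say by $U$ and $V$. Therefore
\[
\ip FL=\ip H{L'}=\ip{\Pi_UH+(I-\Pi_U)H\Pi_V}{L'} .
\]
The first argument on the right has squared norm at most $\|\Pi_UH\|_F^2+\|H\Pi_V\|_F^2\le k/K$. Cauchy--Schwarz gives (iii).
\end{proof}

To use (iii), we need the traces of $P$ and $Q$ to be spread over many directions. We arrange this by rescaling $T$.

\begin{definition}[Balanced Pair]
Let $X\in\R^{m\times m}$ and $Y\in\R^{n\times n}$ be invertible, and apply \eqref{eq:FPQ} to $S=XTY$. The pair $(X,Y)$ is \emph{$\xi$-balanced} if both
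\[
\nabla_X=P/K+XX^\top-I\qquad\text{and}\qquad\nabla_Y=Q/K+Y^\top Y-I
\]
have spectral norm at most $\xi$.
\end{definition}

By Lemma~\ref{lem:witness}(ii), a $\xi$-balanced pair with $\xi\le1$ satisfies
\begin{equation}\label{eq:flat}
\|P\|_2,\ \|Q\|_2,\ \|F\|_\row^2\le2K,\qquad\|X\|_2^2,\ \|Y\|_2^2\le1+\xi .
\end{equation}

\begin{lemma}\label{lem:balance}
A $0$-balanced pair exists for every $T$ and $K$. For $\xi\in(0,1]$, a $\xi$-balanced pair can be found in time polynomial in $m,n,q,K,1/\xi$, and $\log(2+\|T\|_F)$.
\end{lemma}
\begin{proof}
Let $\psi(X)=\frac12\|X\|_F^2-\ln|\det X|$, and consider the potential
\[
J(X,Y)=\frac{1}{2K}\dist(XTY,\cK)^2+\psi(X)+\psi(Y).
\]
Each singular value $\sigma$ contributes $\sigma^2/2-\ln\sigma\ge\sigma^2/4$ to $\psi$. This contribution tends to infinity as $\sigma\to0$ or $\sigma\to\infty$, so $J$ attains its minimum over invertible pairs.

Let $M\in\R^{m\times m}$ have $\|M\|_F\le1/2$. Then $\dist(S+MS,\cK)\le\|F+MS\|_F$. The power series of the logarithm gives $-\ln\det(I+M)\le-\tr M+\|M\|_F^2$. Expanding the squares, we obtain
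\begin{equation}\label{eq:descent}
J((I+M)X,Y)\le J(X,Y)+\ip{\nabla_X}{M}+\Lambda\|M\|_F^2
\end{equation}
for any $\Lambda\ge1+\|S\|_F^2+\|X\|_F^2+\|Y\|_F^2$. The same holds for $J(X,Y(I+M))$ with $\nabla_Y$. So both $\nabla_X$ and $\nabla_Y$ vanish at a minimizer.

For the algorithm, start from $X=I/(1+\|T\|_F)$ and $Y=I$. Here $S\in\cK$, so $J\le J_0:=m+n+m\ln(1+\|T\|_F)$. Whenever $J\le J_0$, we have
\[
\|X\|_F^2+\|Y\|_F^2\le4J_0,\qquad\|S\|_F\le\sqrt{2KJ_0}+\sqrt{Km}+\sqrt{Kn}+\sqrt q .
\]
So a single polynomially bounded $\Lambda$ is valid at all such points.

Finding the nearest point in $\cK$ means minimizing a convex quadratic over a product of three spectral norm balls. The ellipsoid method returns feasible $R,C,E$ with objective within $\zeta^2$ of optimal, in time polynomial in the above parameters and $\log(1/\zeta)$. By strong convexity, their sum is within distance $\zeta$ of the nearest point. We can therefore compute $\nabla_X$ and $\nabla_Y$ to Frobenius error $\xi/4$.

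If both computed matrices have Frobenius norm at most $3\xi/4$, the pair is $\xi$-balanced. Otherwise, take one of larger norm and update the corresponding factor, using its negative multiple $M$ with $\|M\|_F=\xi/(4\Lambda)$. The linear term in \eqref{eq:descent} is then at most $-\xi\|M\|_F/2$, so $J$ drops by at least $\xi^2/(16\Lambda)$. Since $J\ge0$, there are at most $16\Lambda J_0/\xi^2$ steps.
\end{proof}

A balanced pair gives either a decomposition or an obstruction, depending on the size of $\mu$.

\begin{lemma}\label{lem:dichotomy}
Let $(X,Y)$ be $\xi$-balanced, with $0<\xi\le1/4$.
\begin{enumerate}
\item[(a)] If $\mu\le4K^2$, then each of $X$ and $Y$ has at most $4K/\xi$ singular values below $\sqrt{1-2\xi}$. Whenever this conclusion holds, a $(\lceil8K/\xi\rceil,(1-2\xi)^{-2})$-decomposition of $T$ exists and can be computed from $X$ and $Y$ in polynomial time.
\item[(b)] If $\mu>4K^2$, then $\|P^{1/2}DQ^{1/2}\|_F\le3\mu$ for all $D\in\cK$. Moreover, whenever $S-\Delta$ is $k$-covered,
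\begin{equation}\label{eq:key}
\mu\le\ip F\Delta+\sqrt{k/K}\,\big(4\mu+\|P^{1/2}\Delta Q^{1/2}\|_F\big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The PSD matrix $P/K$ has trace at most $4K$, so at most $4K/\xi$ of its eigenvalues exceed $\xi$. Since $XX^\top\succeq(1-\xi)I-P/K$, the claim for $X$ follows. The claim for $Y$ is symmetric.

Now use the singular value decomposition to write $X^{-1}=X_1+X_0$, where $X_1$ has rank at most $4K/\xi$ and $\|X_0\|_2^2\le(1-2\xi)^{-1}$. Write $Y^{-1}=Y_1+Y_0$ in the same way. Then
\[
T=X^{-1}SY^{-1}=\big(X_1SY^{-1}+X_0SY_1\big)+X_0(R+F)Y_0+X_0CY_0+X_0EY_0 .
\]
The first term is $\lceil 8K/\xi\rceil$-covered. If the nearest point is computed only to within distance $1$, we put the error into $F$. Even then, \eqref{eq:flat} gives $\|R+F\|_\row^2\le(\sqrt K+\sqrt{2K}+1)^2\le8K/\xi$. The bounds required by Definition~\ref{def:degen} follow from \eqref{eq:ideal}.

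(b) Let $(a_j,u_j)$ and $(b_l,v_l)$ be orthonormal eigenpairs of $P$ and $Q$. If $\|D\|_\op\le1$, then
\[
\|P^{1/2}DQ^{1/2}\|_F^2=\sum_{j,l}a_jb_l\|D(u_jv_l^\top)\|_2^2\le\mu^2 .
\]
If $\|D\|_\row^2\le2K$, then by \eqref{eq:flat},
\[
\|P^{1/2}DQ^{1/2}\|_F^2\le\|Q\|_2\tr\Big(P\sum_iD_iD_i^\top\Big)\le4K^2\mu\le\mu^2 .
\]
The same bound holds if $\|D\|_\col^2\le2K$. This proves the claim about $\cK$. Since $\|F\|_\row^2\le2K$, it also gives $\|P^{1/2}SQ^{1/2}\|_F\le4\mu$. Finally, write $\mu=\ip F\Delta+\ip F{S-\Delta}$ and apply Lemma~\ref{lem:witness}(iii) to $S-\Delta$.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:compute}
Given $T$ and $\theta$, a $(k,\theta)$-decomposition with $k=O(\degen_{(1-\gamma)\theta}(T))$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\xi=\gamma/16$ and $d=\degen_{(1-\gamma)\theta}(T)$. Rescale $T$ and $\theta$ so that $\theta=(1-2\xi)^{-2}$. For $K=1,2,4,\dots$, compute a $\xi$-balanced pair. Stop as soon as the singular value condition of Lemma~\ref{lem:dichotomy}(a) holds, and return the resulting decomposition. It suffices to show that we stop once $K\ge2d/\xi^2$, since then $k=O(d/\gamma^3)$.

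For such $K$, we can write $T=L+D$, where $L$ is $d$-covered and $D\in\sqrt{(1-\gamma)\theta}\,\cK$. Let $\Delta=XDY$. Then $S-\Delta$ is $d$-covered. By \eqref{eq:ideal} and \eqref{eq:flat}, we have $\Delta\in a\cK$ for
\[
a=\frac{(1+\xi)\sqrt{1-16\xi}}{1-2\xi}\le\frac{1-7\xi}{1-2\xi}\le1-5\xi .
\]
Suppose that $\mu>4K^2$. Then Lemma~\ref{lem:dichotomy}(b) and Lemma~\ref{lem:witness}(i) give $1\le1-5\xi+7\sqrt{d/K}$. This is false for $K\ge2d/\xi^2$. So $\mu\le4K^2$ and the procedure stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $\theta_0=(1-\gamma/2)\theta$. Lemma~\ref{lem:compute}, with $\gamma/2$ in place of $\gamma$, gives a $(k,\theta_0)$-decomposition with $k=O(\degen_{(1-\gamma)\theta}(T))$. Run Algorithm~\ref{alg:est} with it. By Lemma~\ref{lem:estimator} and Markov's inequality, $\|\nu\|_2\le(\gamma/8)\sqrt{\theta_0}\|A\|_F$ except with probability $256k/(\gamma^2s)$. Also $\|E(A)\|_2\le\sqrt{\theta_0}\|A\|_F$, and $(1+\gamma/8)^2(1-\gamma/2)\le1-\gamma/4$. Hence
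\begin{equation}\label{eq:hp}
\Pr\Big[\|\hat y-T(A)\|_2^2>(1-\gamma/4)\,\theta\,\|A\|_F^2\Big]\le\frac{256k}{\gamma^2s}.
\end{equation}
Take $s=\lceil256k/(\gamma^2\delta)\rceil$.
\end{proof}

\subsection{The Lower Bound}
The hard input has two independent Gaussian parts. The first is a signal aligned with $F$. The second is a small amount of noise with covariance proportional to $P\otimes Q$, which hides the signal from matvecs. They account for the two terms involving $\Delta$ in \eqref{eq:key}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $\beta=\min\{\gamma/22,\delta/6\}$ and $K=\lceil k/\beta^9\rceil$. Rescale $T$ and $\theta$ so that $\theta=1-7\beta$. Take a $0$-balanced pair $(X,Y)$, and apply Lemma~\ref{lem:dichotomy} with $\xi=\beta$. We have
\[
(1-2\beta)^2\theta\ge1-11\beta\ge1/(1+\gamma).
\]
So if $\mu\le4K^2$, then $\degen_{(1+\gamma)\theta}(T)\le\lceil8K/\beta\rceil=O(k)$, as claimed. Assume from now on that $\mu>4K^2$. We construct a random input on which every deterministic $k$-query algorithm succeeds with probability at most $5\beta<\delta$. Averaging over the seed of the given algorithm then yields a contradiction.

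\medskip\noindent\textbf{The input.}
View $F$ as a $q\times mn$ matrix and let $\Sigma_1=(F^\top F)^{1/2}/\mu$. By the polar decomposition, $F=\mu\,O\Sigma_1$ with $\|O\|_2\le1$. Lemma~\ref{lem:witness}(i) gives $\tr\Sigma_1\le1$ and $\|\Sigma_1\|_2\le\mu^{-1/2}\le1/(2K)$. Let $G_1$ be a centered Gaussian $m\times n$ matrix with covariance $\Sigma_1$. Let $G_2$ be independent of $G_1$, with i.i.d.\ standard Gaussian entries. Set
\[
G=G_1+\frac{\sqrt\beta}{\mu}P^{1/2}G_2Q^{1/2},\qquad A=X^\top GY^\top .
\]
Then $T(A)=S(G)$, and one matvec with $G$ simulates one matvec with $A$. Since the pair is $0$-balanced, \eqref{eq:flat} gives $\|A\|_F\le\|G\|_F$.

The covariance of $G$ is $\Sigma=\Sigma_1+\beta\mu^{-2}P\otimes Q$. It satisfies $\tr\Sigma\le1+\beta$ and, by \eqref{eq:flat}, $\|\Sigma\|_2\le1/K$. So $\|G\|_F^2$ has variance $2\tr\Sigma^2\le4/K\le4\beta^9$. By Chebyshev's inequality, $\|A\|_F^2\le1+2\beta$ except with probability at most $\beta$. When this bound holds, success requires
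\begin{equation}\label{eq:success}
\|\hat y-S(G)\|_2^2\le(1-7\beta)(1+2\beta)\le1-5\beta .
\end{equation}

\medskip\noindent\textbf{The remaining uncertainty.}
Condition on the transcript of the simulated queries to $G$. By Fact~\ref{fact:gauss}, $S(G)$ is Gaussian with covariance $\Gamma=\Delta\Sigma\Delta^\top$, where $S-\Delta$ is $k$-covered. By Anderson's inequality \cite{Anderson}, a ball of given radius has the largest Gaussian measure when it is centered at the mean. So \eqref{eq:success} has conditional probability at most $\Pr[\|g\|_2^2\le1-5\beta]$, where $g\sim N(0,\Gamma)$. It remains to bound this probability by $4\beta$. Let $\lambda_j$ be the eigenvalues of $\Gamma$, and let
\begin{equation}\label{eq:v}
v=\tr\Gamma=\|\Delta\Sigma_1^{1/2}\|_F^2+\beta\mu^{-2}\|P^{1/2}\Delta Q^{1/2}\|_F^2 .
\end{equation}

If $v\ge\beta^{-2}$, then
\[
\Pr\big[\|g\|_2^2\le1\big]\le\sqrt e\ \E\exp(-\|g\|_2^2/2)=\sqrt e\prod_j(1+\lambda_j)^{-1/2}\le\sqrt{e/v}\le2\beta .
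\]

Suppose instead that $v<\beta^{-2}$. Let $\Pi$ project onto the eigenvectors of $\Gamma$ with $\lambda_j>\beta^3$. Its rank is at most $\beta^{-5}$, so $\|\Pi O\Sigma_1^{1/2}\|_F^2\le\beta^{-5}/K\le\beta^4$. Let $v'=\tr((I-\Pi)\Gamma)$. Splitting $\R^q$ according to $\Pi$, and using $\Delta\Sigma_1\Delta^\top\preceq\Gamma$, we get
\[
\frac{\ip F\Delta}{\mu}=\ip{O\Sigma_1^{1/2}}{\Delta\Sigma_1^{1/2}}\le\|\Pi O\Sigma_1^{1/2}\|_F\sqrt v+\|O\Sigma_1^{1/2}\|_F\sqrt{v'}\le\beta+\sqrt{v'} .
\]
By \eqref{eq:v}, we also have $\|P^{1/2}\Delta Q^{1/2}\|_F\le\mu\beta^{-3/2}$. Dividing \eqref{eq:key} by $\mu$ now gives
\[
1\le\beta+\sqrt{v'}+\beta^{9/2}(4+\beta^{-3/2})\le2\beta+\sqrt{v'} .
\]
Hence $v'\ge1-4\beta\ge1/2$. The variable $\|(I-\Pi)g\|_2^2$ has mean $v'$ and variance at most $2\beta^3v'$. By Chebyshev's inequality, it exceeds $(1-\beta)v'\ge1-5\beta$ except with probability at most $2\beta/v'\le4\beta$.
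\end{proof}

\section{Near-Optimal Approximation from a Linear Family}\label{sec:approx}
Let $T$ be an orthonormal basis of $\cL$, and use it to identify $\R^q$ with $\cL$. Then $T(A)$ is the best approximation $B^*=\Pi_\cL A$. Write $N=A-B^*$ and $\theta=\theta(\epsilon)$. Every $B\in\cL$ satisfies $\|A-B\|_F^2=\|B-B^*\|_F^2+\|N\|_F^2$. So \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:excess}
\|\tilde B-B^*\|_F^2\le\frac{\theta}{1-\theta}\|N\|_F^2 .
\end{equation}
The lower bound follows by shrinking the output.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
If $\tilde B$ satisfies \eqref{eq:excess}, then the triangle inequality and Cauchy--Schwarz give
\[
\|(1-\theta)\tilde B-B^*\|_F\le\sqrt{\theta(1-\theta)}\,\|N\|_F+\theta\|B^*\|_F\le\sqrt\theta\,\|A\|_F .
\]
So $(1-\theta)\tilde B$ satisfies \eqref{eq:est}, and part (a) applies.
\end{proof}

\subsection{From Additive to Relative Error}
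For the upper bound, we apply Algorithm~\ref{alg:est} repeatedly to the current residual. This alone does not suffice, because \eqref{eq:goal} demands zero error when $A\in\cL$. However, the whole iteration is a known linear function of $A$. After $O(\log(2q))$ cheap steps, this function is close to the identity on all of $\cL$, and we can invert it there.

\begin{algorithm}[ht]
\caption{Approximation from a Linear Family}\label{alg:approx}
\begin{algorithmic}[1]
\Require An orthonormal basis $T$ of $\cL$, query access to $A$, parameters $\epsilon,\gamma,\delta$.
\Ensure $\tilde B\in\cL$.
\State Set $\theta\gets\theta(\epsilon)$. Compute a $(k,(1-\gamma/2)\theta)$-decomposition as in the proof of Theorem~\ref{thm:upper}(a).
\State Set $t_1\gets\lceil\frac4\gamma\ln\frac{16q}{\delta}\rceil$, $s_1\gets\lceil\frac{16\theta k}{\gamma}\rceil$, $t_2\gets\lceil\frac4\gamma\ln\frac{256}{\gamma^2\delta}\rceil$, $s_2\gets\lceil\frac{512kt_2}{\gamma^2\delta}\rceil$, and $B\gets0$.
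\State Repeat $t_1$ times: $B\gets B+\textsc{Estimate}(A-B,s_1)$.\label{line:one}
\State Let $\Psi$ be the linear map $A\mapsto B$ defined by the random vectors of Line~\ref{line:one}. Compute its restriction $M$ to $\cL$. \Comment{No queries needed.}
\State If $M$ is invertible, set $B\gets M^{-1}(B)$.\label{line:inv}
\State Repeat $t_2$ times: $B\gets B+\textsc{Estimate}(A-B,s_2)$.\label{line:two}
\State \Return $\tilde B=B$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
We use Algorithm~\ref{alg:approx}, with fresh Gaussian vectors in each call to \textsc{Estimate}. A product with $A-B$ costs one product with $A$, and all calls share the same $k$ fixed queries. So the queries are non-adaptive, and their number is
\[
k+2t_1s_1+2t_2s_2=O\big(d+(1+\theta d)\log(2q)\big).
\]
The running time is polynomial by Lemma~\ref{lem:compute}.

We now bound the error. Let $a=1-\gamma/4$. An update $B\to B'$ estimates $\Pi_\cL(A-B)=B^*-B$, so its estimation error is exactly $B'-B^*$. In Line~\ref{line:one}, Lemma~\ref{lem:estimator} gives
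\[
\E\big[\|B'-B^*\|_F^2\mid B\big]\le\Big(1-\frac\gamma2+\frac{4\theta k}{s_1}\Big)\|A-B\|_F^2\le a\big(\|B-B^*\|_F^2+\|N\|_F^2\big).
\]
Therefore, for every fixed $A$,
\[
\E\|\Psi(A)-\Pi_\cL A\|_F^2\le\frac{\delta}{16q}\|\Pi_\cL A\|_F^2+\frac4\gamma\|A-\Pi_\cL A\|_F^2 .
\]
Applied to the $q$ basis matrices, this gives $\E\|M-I\|_F^2\le\delta/16$. Applied to $N$, it gives $\E\|\Psi(N)\|_F^2\le(4/\gamma)\|N\|_F^2$. So with probability at least $1-\delta/2$,
\[
\|M-I\|_2\le\frac12\qquad\text{and}\qquad\|\Psi(N)\|_F^2\le\frac{16}{\gamma\delta}\|N\|_F^2 .
\]
On this event, Line~\ref{line:inv} produces $B=B^*+M^{-1}\Psi(N)$, and $\|B-B^*\|_F^2\le\frac{64}{\gamma\delta}\|N\|_F^2$.

By \eqref{eq:hp} and a union bound, with probability at least $1-\delta/2$ all updates in Line~\ref{line:two} satisfy $\|B'-B^*\|_F^2\le a\theta(\|B-B^*\|_F^2+\|N\|_F^2)$. When both events hold,
\[
\|\tilde B-B^*\|_F^2\le\Big((a\theta)^{t_2}\frac{64}{\gamma\delta}+\frac{a\theta}{1-a\theta}\Big)\|N\|_F^2\le\Big(\frac{\gamma\theta}{4}+\frac{a\theta}{1-\theta}\Big)\|N\|_F^2\le\frac{\theta}{1-\theta}\|N\|_F^2 .
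\]
This is \eqref{eq:excess}.
\end{proof}

\subsection{Examples and the Worst Case}
Degeneracy is easy to evaluate for families that treat all directions equally. These include circulant matrices, the family $\{I_b\otimes X\}$, and the family of all square matrices.

\begin{lemma}\label{lem:regular}
Suppose that an orthonormal basis of $\cL\subset\R^{n\times n}$ satisfies $\sum_iT_iT_i^\top=\sum_iT_i^\top T_i=(q/n)I$. Then for $c\in(0,1)$ and $0<\theta\le1-c$,
\[
\min\Big\{\frac{cn}{2},\frac{c^2q}{64\,\theta n}\Big\}\le\degen_\theta(\cL)\le\min\Big\{n,\Big\lceil\frac{q}{\theta n}\Big\rceil\Big\}.
\]
\end{lemma}
\begin{proof}
For the upper bound, take $L=T$ or $R=T$. For the lower bound, consider a $(k,\theta)$-decomposition with $k\le cn/2$, in which $L$ is covered by $U$ and $V$. Then
\[
\sqrt{q-kq/n}\le\|(I-\Pi_U)T(I-\Pi_V)\|_F\le\|R\|_F+\|C\|_F+\|E\|_F\le2\sqrt{\theta kn}+\sqrt{\theta q}.
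\]
Since $\sqrt{1-c/2}-\sqrt{1-c}\ge c/4$, we get $2\sqrt{\theta kn}\ge c\sqrt q/4$.
\end{proof}

\begin{remark}\label{rem:threshold}
Let $\cL=\{X\oplus\mathrm{diag}(\mathrm{vec}\,X):X\in\R^{s\times s}\}$, so $q=s^2$. Putting the first block in $E$ and the second in $R$ shows that $\degen_{1/2}(\cL)=1$. On the other hand, restricting a $(k,\theta)$-decomposition to the first block and multiplying by $\sqrt2$ gives a $(k,2\theta)$-decomposition for $\R^{s\times s}$. By Lemma~\ref{lem:regular}, $\degen_\theta(\cL)=\Omega(s)$ for each fixed $\theta<1/2$. Since $\theta(\sqrt2-1)=1/2$, the complexity drops from $\Omega(\sqrt q)$ to $O(\log q)$ as the approximation factor passes $\sqrt2$.
\end{remark}

Every $q$-dimensional family has a $(k,\theta)$-decomposition with
\begin{equation}\label{eq:generic}
k=\lceil\sqrt{q/\theta}\,\rceil\qquad\text{and}\qquad C=E=0 .
\end{equation}
Indeed, $\sum_iT_iT_i^\top$ has trace $q$. Let $U$ be spanned by its top $\min\{k,m\}$ eigenvectors. Then $L=\Pi_UT$ is $k$-covered, and $R=T-L$ has $\|R\|_\row^2\le q/k\le\theta k$. With Theorem~\ref{thm:upper}, this already gives the upper bound of Theorem~\ref{thm:worst} up to a logarithm. To remove the logarithm, we shrink the family in every round, so that later rounds are cheaper.

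\begin{lemma}\label{lem:peel}
Let $\tau\in(0,1)$. With at most $18\sqrt{q/\tau}$ non-adaptive matvecs, one can compute in polynomial time a matrix $B\in\cL$ and a subspace $\cL'\subset\cL$ such that
\[
\E\dim\cL'\le4\tau q,\qquad\E\dist(A-B,\cL')^2\le(1+4\tau)\dist(A,\cL)^2 .
\]
The subspace $\cL'$ does not depend on $A$.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:est} with the decomposition \eqref{eq:generic} for $\theta=\tau$, and with $s=4k$. This uses at most $9k\le18\sqrt{q/\tau}$ matvecs. The output is $\hat y=\Pi_\cL A-\Delta(A)$, for a known random linear map $\Delta$ with $\E\|\Delta(A')\|_F^2\le\tau\|A'\|_F^2$ for all $A'$. Let $M$ be the restriction of $\Delta$ to $\cL$, so that $\E\|M\|_F^2\le\tau q$. Split its singular value decomposition as $M=M_0+M_1$, where $\|M_0\|_2\le1/2$ and $M_1$ has rank at most $4\|M\|_F^2$. Set
\[
B=(I-M_0)^{-1}\hat y,\qquad\cL'=(I-M_0)^{-1}\,\mathrm{range}(M_1).
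\]
The dimension bound is immediate. Since $\hat y=(I-M_0)B^*-M_1B^*-\Delta(N)$, we have
\[
B^*-B\in\cL'+(I-M_0)^{-1}\Delta(N).
\]
Hence $\dist(A-B,\cL')^2\le\|N\|_F^2+4\|\Delta(N)\|_F^2$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $\tau_t=2^{-t}\epsilon\delta/32$, $\cL_0=\cL$, and $B_0=0$. While $\cL_t\ne\{0\}$, apply Lemma~\ref{lem:peel} to $A-B_t$ and $\cL_t$ with parameter $\tau_t$. Add the returned matrix to $B_t$ to get $B_{t+1}$, and let $\cL_{t+1}$ be the returned subspace. When $\cL_t=\{0\}$, output $\tilde B=B_t$, and regard both sequences as constant from then on. The subspaces do not depend on $A$, so the queries are non-adaptive.

We have $\E\dim\cL_t\le(4\tau_0)^tq$. By Jensen's inequality, the expected number of matvecs is at most
\[
18\sqrt{q/\tau_0}\ \sum_{t\ge0}(8\tau_0)^{t/2}\le36\sqrt{q/\tau_0}.
\]
In particular, the process ends almost surely. The distances $\dist(A-B_t,\cL_t)$ are non-decreasing. They start at $\|N\|_F$ and end at $\|A-\tilde B\|_F$. Hence
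\[
\E\|A-\tilde B\|_F^2\le\prod_t(1+4\tau_t)\,\|N\|_F^2\le(1+16\tau_0)\|N\|_F^2 .
\]
By Markov's inequality, applied to $\|A-\tilde B\|_F^2-\|N\|_F^2\ge0$, guarantee \eqref{eq:goal} fails with probability at most $8\tau_0/\epsilon=\delta/4$. We abort if the process would use more than $(72/\delta)\sqrt{q/\tau_0}$ matvecs, which happens with probability at most $\delta/2$. If this budget exceeds $n$, we simply read $A$ instead. The number of rounds is then at most $n$, so the running time is polynomial.

For the lower bound, let $s=\lfloor\sqrt q\rfloor$. If $\epsilon>1/12$, take $\cL=\R^{s\times s}$, which needs $s/2$ queries by Lemma~\ref{lem:recovery}. Otherwise, let $b=\lceil\epsilon^{-1/2}\rceil$ and $\cL=\{I_b\otimes X:X\in\R^{s\times s}\}$. Theorem~\ref{thm:lower}(b) with $\gamma=1/2$ gives the lower bound $\Omega(\degen_{3\epsilon}(\cL))$. By Lemma~\ref{lem:regular} with $n=bs$, this is $\Omega(\min\{bs,s/(\epsilon b)\})=\Omega(\sqrt{q/\epsilon})$.
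\end{proof}

\section{Conclusion and Future Directions}
A basis-free form of degeneracy determines the matvec complexity of every linear estimation problem up to a constant factor, and of approximation from every linear family up to a logarithm. Lemma~\ref{lem:log} shows that the logarithm is a real gap between this parameter and the complexity of relative error approximation. It leaves open whether some other polynomial time algorithm is within a constant factor of optimal for every linear family. By the analysis of Line~\ref{line:two} of Algorithm~\ref{alg:approx}, it would be enough to do this for constant approximation factors.

Our arguments rely on the Frobenius norm and on access to both $A$ and $A^\top$. It would be interesting to have similarly sharp and efficiently computable characterizations for spectral norm error, for one-sided queries, and for inputs that are promised to be positive semidefinite.

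\end{document}
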